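\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\calU}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\orb}{orb}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A convex-transitive space]{A convex-transitive Banach space
with no almost transitive renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
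We construct a separable, infinite-dimensional, convex-transitive Banach space with the Schur property in which no infinite-dimensional subspace has an equivalent almost transitive norm. The same tools show that convex-transitivity does not pass to ultrapowers and does not imply uniform convex-transitivity. In fact, almost transitivity, uniform convex-transitivity and convex-transitivity define three different isomorphic classes of Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Iso(X)$ be the group of surjective linear isometries of a Banach space $X$, and let $\orb(x)=\{gx: g\in\Iso(X)\}$. The space $X$ is called \textit{almost transitive} if the orbit of every unit vector is dense in the unit sphere $S(X)$. It is called \textit{convex-transitive} if
\[
\overline{\conv}\,(\orb(x))=B(X)\qquad\text{for all }x\in S(X),
\]
where $B(X)$ is the closed unit ball. The spaces $L_p[0,1]$, $1\le p<\infty$, and the Gurariy space are almost transitive, while $L_\infty[0,1]$ is only convex-transitive. These notions go back to the work of Pe\l czy\'nski and Rolewicz on Mazur's rotation problem; see the surveys \cite{BGRP} and \cite{CFR}.

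Much less is known about their isomorphic content. Lusky \cite{Lusky} proved that every separable space is $1$-complemented in a separable almost transitive one. A convex-transitive space with the Radon-Nikod\'ym property is almost transitive and superreflexive (\cite{Cab}, \cite[Cor.~6.9]{BGRP}), so $\ell_1$ has no convex-transitive renorming. Dilworth and Randrianantoanina \cite{DR} excluded almost transitive renormings for all infinite-dimensional subspaces of Asymptotic-$\ell_p$ spaces, $p\ne2$. Their results on convex-transitive renormings concern superreflexive spaces, where the two notions coincide.

This leaves the question whether every convex-transitive space can be renormed to be almost transitive. A related question comes from the work of Rambla-Barreno and Talponen \cite{RT}. They introduced uniform convex-transitivity, a property between the two above, as a formally stronger version of convex-transitivity. Is it really stronger? As far as we know, neither question has been answered.

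We answer both. In Section~2 we show that every separable space with the Schur property (weakly null sequences are norm null) is $1$-complemented in a convex-transitive space with the Schur property. Starting from a line, we obtain a convex-transitive space no infinite-dimensional subspace of which has an almost transitive renorming. In Section~3 we construct a convex-transitive space with no uniformly convex-transitive renorming, and a convex-transitive Schur space whose ultrapowers are not convex-transitive.

Two known techniques enter the construction. The first is to enlarge a space repeatedly by vectors that are nearly $\ell_1$-orthogonal to it but average to a prescribed vector, the size of the averages being governed by an exponent close to~$1$. It is due to Bourgain and Rosenthal \cite{BR}, following Roberts \cite{Rob}. Kadets and Werner \cite{KW} used it to obtain a Schur space with the Daugavet property, and used the unbounded length of the averages to show that this property does not pass to ultrapowers. The second is the extension of isometries by amalgamation and a back-and-forth argument; compare \cite{Lusky} and \cite{Garb}, and see \cite{BP} for amalgamations that preserve the Schur property. To combine the two we replace convergence in measure, on which the first technique relies, by a norm inequality that survives amalgamation with the same constant.

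The scalar field $\K$ may be real or complex. Besides the existence of Auerbach bases we use two classical theorems (see \cite{AK}). By Dvoretzky's theorem, every infinite-dimensional Banach space has, for all $d\in\N$ and $\eps>0$, a subspace that is $(1+\eps)$-isomorphic to $\ell_2^d$. By Pitt's theorem, every operator from $\ell_r$ to $\ell_s$ is compact if $1\le s<r<\infty$. We also note that if $R$ is a contractive projection from $Y$ onto $X$, then $\|\Id-R\|\le2$ and therefore
\begin{equation}\label{dist}
\dist(y,X)\ge\tfrac12\|y-Ry\|\qquad(y\in Y).
\end{equation}

\section{A convex-transitive space with the Schur property}

All embeddings in our constructions will be of the following kind. The definition is a local and quantitative relative of Lima's semi $L$-summands \cite{Lima}.

\begin{definition}
Let $m\in\N$. A closed subspace $X$ of a Banach space $Y$ is an \textit{$m$-summand} of $Y$ if it is the range of a contractive projection and the following holds. For every $0<\theta<1/10$ and every subspace $H$ with $X\subset H\subset Y$ and $\dim H/X\le m$ there is a linear projection $P$ from $H$ onto $X$ such that
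\begin{equation}\label{L}
\|h\|\ge\|Ph\|+\theta\|h-Ph\|\qquad(h\in H).
\end{equation}
\end{definition}

It is essential that $P$ may depend on $H$. An $m$-summand is also a $k$-summand for $k\le m$, and $X$ is an $m$-summand of $X\oplus_1Z$ for every $m$. Applying \eqref{L} to $u+z$ and $u-z$ and using the triangle inequality, we get
\begin{equation}\label{mid}
\tfrac12\bigl(\|u+z\|+\|u-z\|\bigr)\ge\|Pu\|+\theta\dist(z,X)
\qquad(u,z\in H).
\end{equation}

The first lemma deals with chains of summands.

\begin{lemma}\label{chain}
\mbox{}
\begin{enumerate}
\item If $X$ is an $m$-summand of $Y$ and $Y$ is an $m$-summand of $Z$, then $X$ is an $m$-summand of $Z$.
\item Let $X_0\subset X_1\subset\dots$ be Banach spaces, each an $m$-summand of the next, and let $Y$ be the completion of their union. Then every $X_k$ is an $m$-summand of $Y$.
\item In the situation of {\rm(b)}, let $R_k$ be contractive projections from $Y$ onto $X_k$. If $(y_n)$ is weakly null in $Y$ and $\lim_n\|R_ky_n\|=0$ for every $k$, then $\|y_n\|\to0$.
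\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two contractive projections can be composed. Let $X\subset H\subset Z$ with $\dim H/X\le m$. Choose $Q\colon H+Y\to Y$ as in \eqref{L}. Since $X\subset Q(H)$ and $\dim Q(H)/X\le m$, we can also choose $P\colon Q(H)\to X$ as in \eqref{L}. For $h\in H$,
\[
\|h\|\ge\|PQh\|+\theta\|Qh-PQh\|+\theta\|h-Qh\|
\ge\|PQh\|+\theta\|h-PQh\|.
\]

(b) Composing contractive projections $X_{l+1}\to X_l$, $l\ge k$, gives a contractive projection from the union onto $X_k$, and it extends to $Y$. Let $X_k\subset H\subset Y$ with $\dim H/X_k\le m$, and choose $\delta>0$ with $\theta'=\theta+2\delta<1/10$. By perturbing a basis of a complement of $X_k$ in $H$ we find $l>k$ and a linear map $T\colon H\to X_l$ that is the identity on $X_k$ and satisfies
\[
\|Th-h\|\le\delta\dist(h,X_k)\qquad(h\in H).
\]
By (a) there is a projection $P'\colon T(H)\to X_k$ satisfying \eqref{L} with $\theta'$. Put $P=P'T$. As $\dist(h,X_k)\le\|h-Ph\|$,
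\[
\|h\|\ge\|Ph\|+\theta'\|Th-Ph\|-\delta\|h-Ph\|
\ge\|Ph\|+\theta\|h-Ph\|.
\]

(c) Suppose not. After passing to a subsequence, scaling and adding a norm null sequence, we may assume that $\|y_n\|\ge1$ and $y_n\in\bigcup_kX_k$. By \eqref{dist}, $\liminf_n\dist(y_n,X_k)\ge1/2$ for every $k$. So, for a further subsequence, there are $k_0<k_1<\dots$ with
\[
y_n\in X_{k_n},\qquad \dist(y_n,X_{k_{n-1}})\ge1/3 .
\]
Let $\theta=1/11$ and $f_0=0$. We construct $f_n\in B(X_{k_n}^*)$ extending $f_{n-1}$ such that $|f_n(y_n)|\ge\theta/3$. Take $P$ for $X_{k_{n-1}}\subset H=X_{k_{n-1}}+\K y_n$ and put $z=y_n-Py_n$, so that $\|z\|\ge1/3$. By \eqref{L} the two functionals
\[
f^\pm(x+tz)=f_{n-1}(x)\pm\theta t\|z\|\qquad(x\in X_{k_{n-1}},\ t\in\K)
\]
have norm at most $1$ on $H$. Their values at $y_n$ differ by $2\theta\|z\|$, so one of these values has modulus at least $\theta/3$. Let $f_n$ be a Hahn-Banach extension of the corresponding functional. Together the $f_n$ define $f\in B(Y^*)$ with $|f(y_n)|\ge\theta/3$ for all $n$, a contradiction.
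\end{proof}

\begin{rem}\label{perm}
For $1<r<\infty$ say that $Y$ has property $(K_r)$ if every operator from $\ell_r$ to $Y$ is compact. The Schur property and $(K_r)$ are isomorphic invariants that pass to subspaces and to finite direct sums. By Lemma~\ref{chain}(c) they also pass from the members of a chain as in (b) to its completed union. For $(K_r)$ one applies (c) to $y_n=Tu_n$, where $T\colon\ell_r\to Y$ is an operator and $(u_n)$ is weakly null.
\end{rem}

The next lemma is the main step. It surrounds a space by copies of itself so that the copies of a given vector $x$ average, approximately, to a given vector $y$.

\begin{lemma}\label{copies}
Let $V$ be a Banach space, $x,y\in S(V)$ and $m,n\in\N$. Let $1<p\le2$ satisfy $m^{p-1}\le2$, and let $q$ be the conjugate exponent. Then there are a Banach space $W$ isomorphic to $V^{n+1}$ and isometric embeddings $J_0,\dots,J_n\colon V\to W$ such that:
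\begin{enumerate}
\item $\bigl\|J_0y-n^{-1}\sum_{j=1}^nJ_jx\bigr\|\le2(2/n)^{1/q}$.
\item Each $J_i(V)$, $0\le i\le n$, is an $m$-summand of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $x^*\in S(V^*)$ with $x^*(x)=1$ and let
\[
\Sigma=\Bigl\{s\in[0,1]^n:\ \sum_{j=1}^ns_j^q\le2\Bigr\}.
\]
For $w=(v_0,v_1,\dots,v_n)\in W=V^{n+1}$ and $s\in\Sigma$ put
\begin{gather*}
L_sw=v_0+\sum_{j=1}^n(1-s_j)x^*(v_j)\,y,\\
N_s(w)=\|L_sw\|+\sum_{j=1}^ns_j\|v_j\|,\qquad
\|w\|=\sup_{s\in\Sigma}N_s(w).
\end{gather*}
Clearly $\|w\|\le\sum_{j=0}^n\|v_j\|$. Taking for $s$ a unit vector of the standard basis gives $\|v_j\|\le\|w\|$ for $j\ge1$, and $s=0$ gives $\|v_0\|\le\|w\|+\sum_{j\ge1}\|v_j\|$. Hence $W$ is isomorphic to $V^{n+1}$, and the coordinate embeddings $J_0,\dots,J_n$ are isometric.

(a) For $w=J_0y-n^{-1}\sum_jJ_jx$ we have $N_s(w)=2n^{-1}\sum_js_j$. By H\"older's inequality this is at most $2(2/n)^{1/q}$.

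(b) We begin with $i=0$. Every $J_0L_s$ is a contractive projection onto $J_0(V)$. Let $H\supset J_0(V)$ with $\dim H/J_0(V)=d\le m$. The seminorm
\[
\Lambda(w)=\Bigl(\sum_{j=1}^n\|v_j\|^p\Bigr)^{1/p}
\]
induces a norm on $H/J_0(V)$. Let $w^1,\dots,w^d\in H$ represent an Auerbach basis for this norm, and put
\[
r_j=\sum_{l=1}^d\|v_j^l\|,\qquad s_j=(r_j/m)^{p-1}\qquad(1\le j\le n).
\]
Then $\sum_js_j^q=\sum_j(r_j/m)^p\le1$, so $s\in\Sigma$. If $w\in H$ and $\Lambda(w)=1$, the coefficients of $w$ in the Auerbach basis have modulus at most $1$. Hence $\|v_j\|\le r_j$ for $j\ge1$, and
\[
\sum_{j=1}^ns_j\|v_j\|\ge m^{1-p}\sum_{j=1}^n\|v_j\|^p\ge\frac12 .
\]
With $P=J_0L_s$ we conclude that
\[
\|w\|\ge N_s(w)\ge\|Pw\|+\tfrac12\Lambda(w)\qquad(w\in H).
\]
For $t\in\Sigma$ we have $L_t(w-Pw)=\sum_j(s_j-t_j)x^*(v_j)y$, so H\"older's inequality yields
\[
N_t(w-Pw)\le\sum_{j=1}^n(s_j+2t_j)\|v_j\|\le5\Lambda(w).
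\]
Thus $\|w-Pw\|\le5\Lambda(w)$, and \eqref{L} holds with $\theta=1/10$.

Now let $i\ge1$. Put $Pw=J_iv_i$ and $w'=w-Pw$. For $s\in\Sigma$ let $s'$ be the vector $s/2$ with its $i$-th coordinate replaced by $1$. Then $s'\in\Sigma$, and $N_{s'}(w)=\|v_i\|+N_{s/2}(w')$. Therefore
\[
N_{s/2}(w')\le\|w\|-\|Pw\|
\]
for all $s\in\Sigma$, including $s=0$. Since $L_s=2L_{s/2}-L_0$,
\[
N_s(w')\le2N_{s/2}(w')+N_0(w')\le3\bigl(\|w\|-\|Pw\|\bigr).
\]
So $P$ satisfies \eqref{L} on all of $W$ with $\theta=1/3$. In particular it is contractive.
\end{proof}

We shall always identify $V$ with $J_0(V)$. It remains to extend $J_1,\dots,J_n$ to surjective isometries. Call a surjective linear isometry between two $m$-summands of $Y$ an \textit{$m$-admissible map} of $Y$. By Lemma~\ref{chain}(a) it stays $m$-admissible in any space that contains $Y$ as an $m$-summand.

\begin{lemma}\label{push}
Let $\varphi\colon A\to B$ be an $m$-admissible map of $Y$. Then there are a Banach space $Z\supset Y$, isomorphic to a subspace of $Y\oplus Y$, and an isometric embedding $\psi\colon Y\to Z$ extending $\varphi$ such that both $Y$ and $\psi(Y)$ are $m$-summands of $Z$.
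\end{lemma}

\begin{proof}
Let $Z$ be the quotient of $Y\oplus_1Y$ by the closed subspace $\{(\varphi a,-a):a\in A\}$. Write $\iota u$ and $\psi v$ for the classes of $(u,0)$ and $(0,v)$. Then
\[
\|\iota u+\psi v\|=\inf_{a\in A}\bigl(\|u+\varphi a\|+\|v-a\|\bigr).
\]
Hence $\iota$ and $\psi$ are isometric, $\psi=\iota\varphi$ on $A$, and $\psi^{-1}(\iota Y)=A$. If $R$ is a contractive projection from $Y$ onto $A$, then
\[
\iota u+\psi v\mapsto\iota(u+\varphi Rv)
\]
is a well-defined contractive projection onto $\iota Y$ with kernel $\psi(\ker R)$. Thus $Z$ is isomorphic to $Y\oplus\ker R$.

Let $\iota Y\subset H\subset Z$ with $\dim H/\iota Y\le m$. Then $H_0=\psi^{-1}(H)$ contains $A$ and $\dim H_0/A\le m$. Choose $P_0\colon H_0\to A$ as in \eqref{L}. In every representation $h=\iota u+\psi v$ of an element of $H$ we have $v\in H_0$, and $Ph=\iota(u+\varphi P_0v)$ does not depend on the representation. Since $h-Ph=\psi(v-P_0v)$,
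\[
\|u\|+\|v\|\ge\|u\|+\|P_0v\|+\theta\|v-P_0v\|\ge\|Ph\|+\theta\|h-Ph\|.
\]
Taking the infimum over all representations gives \eqref{L}. So $\iota Y$ is an $m$-summand. The same argument with $B$ and $\varphi^{-1}$ applies to $\psi(Y)$. Finally, identify $Y$ with $\iota Y$.
\end{proof}

We call the passage from $\varphi$ to $\psi$ a \textit{forward step}. It produces an $m$-admissible extension of $\varphi$ with domain $Y$. Applying the lemma to $\varphi^{-1}$ and inverting the result is a \textit{backward step}. It produces an $m$-admissible extension with range $Y$.

We can now build the space. Given a separable Banach space $X\ne\{0\}$, we define separable spaces
\[
X=X_0\subset X_1\subset X_2\subset\dots,
\]
each a $1$-summand of the next, by carrying out one task at each step. When $X_k$ has been defined, we choose a countable dense set $D_k\subset S(X_k)$ and create the tasks $(x,y,n)$ with $x,y\in D_k$ and $n\in\N$.

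To carry out $(x,y,n)$ at a step $l\ge k$, we apply Lemma~\ref{copies} with $V=X_l$, $m=1$, $p=2$, and put $X_{l+1}=W$. For each of the resulting $1$-admissible maps $J_1,\dots,J_n$ we then create countably infinitely many forward tasks and backward tasks. To carry out one of these, we perform the corresponding step on the latest extension of that map, in the latest space of the chain. Only countably many tasks are created at each step, so a diagonal enumeration ensures that every task is eventually carried out. Let $E(X)$ be the completion of $\bigcup_kX_k$.

\begin{thm}\label{main}
The separable, infinite-dimensional space $E=E(X)$ has the following properties.
\begin{enumerate}
\item $X$ is a $1$-complemented subspace of $E$.
\item $E$ is convex-transitive. More precisely, for all $x,y\in S(E)$ and $n\in\N$,
\[
\inf\Bigl\{\Bigl\|y-\frac1n\sum_{j=1}^ng_jx\Bigr\|:\ g_1,\dots,g_n\in\Iso(E)\Bigr\}\le\sqrt{8/n}.
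\]
\item If $X$ has the Schur property, then so has $E$.
\item If $\dim X<\infty$, then no infinite-dimensional closed subspace of $E$ has an equivalent almost transitive norm.
\end{enumerate}
\end{thm}

\begin{proof}
(a) This is contained in Lemma~\ref{chain}(b).

(b) Consider a map $J_j$ created by a task $(x,y,n)$. Both the domains and the ranges of its successive extensions exhaust $\bigcup_kX_k$. So $J_j$ extends to some $g_j\in\Iso(E)$, and Lemma~\ref{copies}(a) gives the estimate for $x,y\in D_k$. These pairs are dense in $S(E)\times S(E)$, and the infimum is $1$-Lipschitz in each of $x$ and $y$. Hence the estimate holds in general. It follows that $\overline{\conv}(\orb(x))$ contains $S(E)$ and thus equals $B(E)$.

(c) Each $X_k$ is isomorphic to a subspace of a finite power of $X$. Now apply Remark~\ref{perm}.

(d) Here all $X_k$ are finite-dimensional. Suppose that $|\cdot|$ is an equivalent almost transitive norm on an infinite-dimensional closed subspace $Z$. After scaling, there is $c>0$ such that
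\begin{equation}\label{scale}
c|v|\le\|v\|\le|v|\quad\text{for all }v,\qquad \sup_{|v|=1}\|v\|=1 .
\end{equation}
Let $\theta=1/11$ and fix $t,\eps>0$. Choose $y\in Z$ with $|y|=1$ and $\|y\|>1-\eps$. Then choose $k$ and $y_0\in X_k$ with $\|y-y_0\|<\eps$.

We use Dvoretzky's theorem as in \cite[Lemma~2.1]{DR}. There is a subspace $M\subset Z$ of dimension $\dim X_k+2$ with a Euclidean norm satisfying $|v|\le|v|_2\le(1+\eps)|v|$. Take $u\in M$ with $|u|=1$. Moving $M$ by an isometry of $(Z,|\cdot|)$, we may assume that $|u-y|<\eps$. Let $R_k$ be a contractive projection from $E$ onto $X_k$. The orthogonal complement of $u$ in $M$ has dimension greater than $\dim X_k$, so it contains a vector $z$ with $|z|=1$ and $R_kz=0$. Then
\[
\|y_0\pm tz\|\le|u\pm tz|+2\eps\le(1+\eps)\sqrt{1+t^2}+2\eps .
\]
On the other hand $\dist(z,X_k)\ge c/2$ by \eqref{dist}. Since $X_k$ is a $1$-summand of $E$, inequality \eqref{mid} for $H=X_k+\K z$ gives
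\[
\tfrac12\bigl(\|y_0+tz\|+\|y_0-tz\|\bigr)\ge1-2\eps+\theta ct/2 .
\]
Letting $\eps\to0$, we obtain $1+\theta ct/2\le\sqrt{1+t^2}$ for every $t>0$. This is false for small $t$.
\end{proof}

The case $X=\K$ answers the first question of the introduction.

\begin{cor}\label{cor1}
There is a separable, infinite-dimensional, convex-transitive Banach space with the Schur property that is not isomorphic to an almost transitive space.
\end{cor}

The lower estimate used in (d) is a form of asymptotic midpoint uniform convexity, a property that Baudier \cite{Bau} established for the space of \cite{KW}. We do not know whether an infinite-dimensional almost transitive space can have the Schur property.

\section{Uniform convex-transitivity and ultrapowers}

Write $\conv_n(A)$ for the set of convex combinations of at most $n$ elements of $A$, and put
\[
\kappa_n(X)=\sup_{x,y\in S(X)}\dist\bigl(y,\conv_n(\orb(x))\bigr).
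\]
The following notion is from \cite{RT}.

\begin{definition}
A Banach space $X$ is \textit{uniformly convex-transitive} if $\kappa_n(X)\to0$ as $n\to\infty$.
\end{definition}

Almost transitivity means $\kappa_1(X)=0$. By Theorem~\ref{main}(b), the spaces $E(X)$ are uniformly convex-transitive. Ultrapowers of a uniformly convex-transitive space are convex-transitive, because a sequence of isometries of $X$ induces an isometry of the ultrapower. For more on convex-transitivity of ultraproducts see \cite{Tal}.

To destroy uniformity we let the parameter $m$ tend to infinity. The backward and forward steps for an $m$-admissible map only produce $m$-summands, so we must finish extending each map before $m$ is increased. The next lemma does this.

\begin{lemma}\label{close}
Let $\varphi_1,\dots,\varphi_N$ be $m$-admissible maps of a separable Banach space $W$. Then $W$ is an $m$-summand of a separable Banach space $Y$ such that every $\varphi_i$ extends to an element of $\Iso(Y)$. If $W$ has the Schur property or $(K_r)$, then so has $Y$.
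\end{lemma}

\begin{proof}
Starting from $W$, perform forward and backward steps on the $N$ maps in cyclic order, and let $Y$ be the completed union of the resulting chain. For each map, the domains and the ranges of its extensions exhaust the union. The assertions follow from Lemma~\ref{push}, Lemma~\ref{chain}(b) and Remark~\ref{perm}.
\end{proof}

Let $Z_1,Z_2,\dots$ be nonzero separable Banach spaces. We construct separable spaces
\[
\K=Y_0\subset V_1\subset W_1\subset Y_1\subset V_2\subset W_2\subset Y_2\subset\dots
\]
and finite sets $G_k\subset\Iso(Y_k)$, beginning with $G_0=\emptyset$. Along the way we choose countable dense sets $D_l\subset S(Y_l)$ and vectors $x_k,y_k\in S(Y_{k-1})$, in such a way that every pair in every $D_l\times D_l$ equals $(x_k,y_k)$ for infinitely many $k$.

Given $Y_{k-1}$ and $G_{k-1}$, put
\[
V_k=Y_{k-1}\oplus_1Z_k .
\]
Apply Lemma~\ref{copies} to $V_k$, $x_k$, $y_k$ and $m=k$. Here we first take $p$ so close to $1$ that $k^{p-1}\le2$, and then $n$ so large that $2(2/n)^{1/q}\le1/k$. Call the resulting space $W_k$. The maps $J_1,\dots,J_n$ and the maps $g\oplus\Id\colon V_k\to V_k$, $g\in G_{k-1}$, are $k$-admissible in $W_k$. Lemma~\ref{close} gives a space $Y_k$, containing $W_k$ as a $k$-summand, and extensions of all these maps in $\Iso(Y_k)$. Let $G_k$ be the set of these extensions.

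Let $F$ be the completion of $\bigcup_kY_k$. From $Y_{k-1}$ on, each space of the chain is a $k$-summand of the next. By Lemma~\ref{chain},
\begin{equation}\label{summ}
Y_k\text{ and }Z_k\text{ are $k$-summands of }F\qquad(k\ge1).
\end{equation}

\begin{thm}\label{second}
\mbox{}
\begin{enumerate}
\item For every choice of the spaces $Z_k$, the separable space $F$ is convex-transitive.
\item If $Z_k=\ell_{k+1}$ for all $k$, then $F$ has no equivalent uniformly convex-transitive norm.
\item If $Z_k=\K$ for all $k$, then $F$ has the Schur property, and for every free ultrafilter $\calU$ on $\N$ the ultrapower $F_\calU$ fails to be convex-transitive.
\end{enumerate}
\end{thm}

\begin{proof}
Throughout, $\theta=1/11$.

(a) Every element of $G_k$ is extended by an element of $G_{k+1}$, and hence by an element of $\Iso(F)$. So $\dist(y_k,\conv(\orb(x_k)))\le1/k$. Since each pair recurs infinitely often, $\dist(y,\conv(\orb(x)))=0$ for $x,y\in D_l$. By continuity this holds for all $x,y\in S(F)$.

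(b) Suppose that $|\cdot|$ is an equivalent uniformly convex-transitive norm on $F$, scaled as in \eqref{scale}. Fix $t,\eps>0$. Choose $n$ with $\kappa_n(F,|\cdot|)<\eps$, and $y\in F$ with $|y|=1$ and $\|y\|>1-\eps$. Then choose $k\ge2n$ and $y_0\in Y_k$ with $\|y-y_0\|<\eps$. Let $R$ be a contractive projection from $F$ onto $Y_k$.

Put $r=k+2$, so that $Z_{k+1}=\ell_r$. By Pitt's theorem $Z_1,\dots,Z_k$ have $(K_r)$. By Remark~\ref{perm}, Lemma~\ref{close} and induction, $Y_k$ has $(K_r)$ too. That is, every operator from $Z_{k+1}$ to $Y_k$ is compact.

Let $C=\sup\{|v|:v\in Z_{k+1},\ \|v\|=1\}$; then $1\le C\le1/c$. Choose a finitely supported $x\in Z_{k+1}$ with $|x|=1$ and $C\|x\|\le1+\eps$. Put $z_\nu=e_\nu/C$, where $(e_\nu)$ is the unit vector basis of $Z_{k+1}$. Then $|z_\nu|\ge1/C\ge c$, and for $\nu$ outside the support of $x$,
\begin{equation}\label{smooth}
|x\pm tz_\nu|\le C\|x\pm tz_\nu\|\le\bigl((1+\eps)^r+t^r\bigr)^{1/r}
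\le(1+\eps)\sqrt{1+t^2}.
\end{equation}
By the choice of $n$ there are surjective isometries $g_1,\dots,g_n$ of $(F,|\cdot|)$ and convex coefficients $\lambda_1,\dots,\lambda_n$ with
\[
\Bigl|y-\sum_{i=1}^n\lambda_ig_ix\Bigr|<\eps .
\]
The operators $Rg_i$ are compact on $Z_{k+1}$, and $(z_\nu)$ is weakly null. So we can pick $z=z_\nu$ satisfying \eqref{smooth} and $\|Rg_iz\|<\eps$ for all $i$. Since $\|g_iz\|\ge c|z|\ge c^2$, inequality \eqref{dist} gives
\[
\dist(g_iz,Y_k)\ge(c^2-\eps)/2 .
\]

Let $H=Y_k+\lin\{g_ix,g_iz:1\le i\le n\}$. Then $\dim H/Y_k\le2n\le k$, so by \eqref{summ} there is a single projection $P\colon H\to Y_k$ satisfying \eqref{L}. We have $\|g_ix\pm tg_iz\|\le|x\pm tz|$. Hence \eqref{mid} and \eqref{smooth} imply
\[
(1+\eps)\sqrt{1+t^2}\ge\|Pg_ix\|+\theta t(c^2-\eps)/2\qquad(1\le i\le n).
\]
Since $P$ is contractive and $Py_0=y_0$,
\[
\sum_{i=1}^n\lambda_i\|Pg_ix\|
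\ge\|y_0\|-\Bigl\|y_0-\sum_{i=1}^n\lambda_ig_ix\Bigr\|\ge1-4\eps .
\]
Combining the last two estimates and letting $\eps\to0$, we get $\sqrt{1+t^2}\ge1+\theta c^2t/2$ for every $t>0$. This is false for small $t$.

(c) The Schur property follows from Lemma~\ref{close} and Remark~\ref{perm}. Let $b_k$ be a unit vector of $Z_k$, and let $b\in S(F_\calU)$ be the class of $(b_k)$. We claim that there is a linear functional $f$ on $F_\calU$ with $f(b)=1$ and
\begin{equation}\label{expose}
\|h\|\ge|f(h)|+\theta\|h-f(h)b\|\qquad(h\in F_\calU).
\end{equation}

First let $H\subset F_\calU$ have a finite basis $b,h^1,\dots,h^m$, and let $(h_k^l)_k$ be a bounded sequence representing $h^l$. For $k\ge m$, \eqref{summ} provides a functional $f_k$ on $H_k=\lin\{b_k,h_k^1,\dots,h_k^m\}$ with $f_k(b_k)=1$ and
\[
\|h\|\ge|f_k(h)|+\theta\|h-f_k(h)b_k\|\qquad(h\in H_k).
\]
Then
\[
f_H\Bigl(\alpha b+\sum_l\alpha_lh^l\Bigr)
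=\lim_{\calU}f_k\Bigl(\alpha b_k+\sum_l\alpha_lh_k^l\Bigr)
\]
defines a functional on $H$ that satisfies \eqref{expose} and $f_H(b)=1$. The subspaces $H$ form a directed set. The pointwise limit of the $f_H$ along an ultrafilter refining the order filter is the required $f$.

For $h\in B(F_\calU)$, \eqref{expose} yields $|f(h)|\le1$ and
\begin{equation}\label{sharp}
\|h-b\|\le\theta^{-1}\bigl(1-|f(h)|\bigr)+|1-f(h)|\le12\,|1-f(h)| .
\end{equation}
Regard $F$ as a subspace of $F_\calU$. As $V_2=Y_1\oplus_1Z_2$, we have $\|b_1\pm b_2\|=2$, so $u=(b_1+b_2)/2$ is a unit vector. If $F_\calU$ were convex-transitive, $b$ would lie in the closed convex hull of $\orb(u)$. There would then be $g_i\in\Iso(F_\calU)$ with $\operatorname{Re}f(g_iu)\to1$. This forces $f(g_ib_1)\to1$ and $f(g_ib_2)\to1$. By \eqref{sharp} both $g_ib_1$ and $g_ib_2$ would converge to $b$, although $\|g_ib_1-g_ib_2\|=2$ for all $i$.
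\end{proof}

Theorem~\ref{second}(b) answers the second question of the introduction. Together with Theorem~\ref{main}(b) and (d) it gives the following.

\begin{cor}
Neither of the implications
\[
\text{almost transitive}\ \Rightarrow\
\text{uniformly convex-transitive}\ \Rightarrow\
\text{convex-transitive}
\]
can be reversed for separable Banach spaces, even if equivalent renormings are allowed.
\end{cor}

\end{document}
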